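\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{A short proof of stability for $K_{s,t}$-free induced subgraphs of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kneser graph $K(n,k)$ is the disjointness graph of the $k$-subsets of an $n$-set. For large $n$, Gerbner, Methuku, Nagy, Patk\'os and Vizer found the largest families that induce a $K_{s,t}$-free subgraph of $K(n,k)$ and cannot be made intersecting by deleting fewer than $s$ sets. We give a one-page counting proof of their theorem, including the description of the extremal families. It uses no earlier theorem, covers $s=1$, and works for $k\ge 3$ and $n\ge s^2k^3(sk+2t)$. The statement is false for $k=2$. The version for complete multi-partite graphs follows by a short induction.
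\end{abstract}

\section{Introduction}

Many intersection theorems can be read as vertex Tur\'an problems: one looks for the largest set of vertices of a host graph that spans no copy of a forbidden graph. Our host is the \textit{Kneser graph} $K(n,k)$, in which two $k$-subsets of $[n]=\{1,\dots,n\}$ are joined when they are disjoint. A family $\cF\subseteq\binom{[n]}{k}$ is \textit{intersecting} if the induced subgraph $K(n,k)[\cF]$ has no edge. For $n>2k$, Erd\H os, Ko and Rado \cite{EKR} showed that such a family has at most $\binom{n-1}{k-1}$ members. Hilton and Milner \cite{HM} lowered this to $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ when the members have no common element.

Katona and Nagy \cite{KN} forbade $K_{s,t}$, with $s\le t$, in place of an edge, and proved that $|\cF|\le\binom{n-1}{k-1}+s-1$ for large $n$. Alishahi and Taherkhani \cite{AT} solved the corresponding problem for every forbidden graph. Adding $s-1$ sets to an intersecting family never creates a $K_{s,t}$, so an analogue of the Hilton--Milner theorem has to exclude the families obtained in this way. The following notation from \cite{GMNPV} does this.

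\begin{defn}
For $r\ge2$, let $\ell_r(\cF)$ be the least number of members whose deletion from $\cF$ leaves no $r$ pairwise disjoint sets. Put $\ell(\cF)=\ell_2(\cF)$.
\end{defn}

Under the condition $\ell(\cF)\ge s$, an asymptotically sharp bound was proved in \cite{AT}. The main result of Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} is that the following families are exactly the extremal ones.

\begin{con}
Take pairwise disjoint $k$-sets $H_1,\dots,H_s$ with union $Y$, and an element $x\notin Y$. A family $\cF_{s,t}$ consists of $H_1,\dots,H_s$, all $k$-sets that contain $x$ and meet $Y$, and any $t-1$ of the $k$-sets that contain $x$ and are disjoint from $Y$.
\end{con}

We prove their result in the following form.

\begin{theorem}\label{main}
Let $1\le s\le t$, $k\ge3$ and $n\ge s^2k^3(sk+2t)$. Suppose that $\cF\subseteq\binom{[n]}{k}$ satisfies $\ell(\cF)\ge s$ and that $K(n,k)[\cF]$ is $K_{s,t}$-free. Then
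\begin{equation}\label{bound}
|\cF|\le\binom{n-1}{k-1}-\binom{n-sk-1}{k-1}+s+t-1,
\end{equation}
with equality exactly when $\cF$ is one of the families $\cF_{s,t}$.
\end{theorem}

In \cite{GMNPV} this is proved for $s\ge2$ and $n$ sufficiently large. That proof separates three ranges of $\ell(\cF)$. It combines the Hilton--Milner theorem, the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, a lower bound of Balogh, Bollob\'as and Narayanan \cite{BBN} on the number of disjoint pairs, and a lemma on $s+1$ sets outside a star. Taherkhani \cite{T} later included $s=1$ and treated the more general condition $\ell(\cF)\ge s+\beta$. For $(s,t)=(1,2)$, Frankl and Kupavskii \cite{FK} obtained a threshold on $n$ that is linear in $k$.

The proof below needs none of these four tools and has no cases according to $\ell(\cF)$. We look only at the pairs of elements that lie in many members of $\cF$. Any two such pairs intersect, and if $\cF$ is large then there are at least $sk$ of them. They therefore form a star, whose center and leaves turn out to be the $x$ and $Y$ of the construction.

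Passing to small subsets of large degree is the basic idea of the $\Delta$-system method; see the survey \cite{K}. Two earlier arguments are especially close to ours.
\begin{itemize}
\item Katona and Nagy \cite[Section 4]{KN} observe that fewer than $s$ members miss the core of a large sunflower, and they bound the degree of an element by means of $s$ members that miss it. Claims \ref{meet}(a) and \ref{many} below adapt these two observations to pairs.
\item Frankl and Kupavskii \cite[Section 4]{FK} use the fact that pairs of large degree form a star in their analysis of the case $(s,t,k)=(1,2,3)$.
\end{itemize}
What we add is that counting these pairs gives the exact bound and the extremal families for all $s$, $t$ and $k\ge3$ at once.

\bigskip

The multi-partite theorem of \cite{GMNPV} (see also \cite{T}) is a quick consequence. Let $\cF^r_{s,t}$ denote a family made up of all $k$-sets meeting a fixed set $R$ of size $r-1$, together with some $\cF_{s,t}$ on the ground set $[n]\setminus R$. Its size is
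\[
f_r(n)=\binom nk-\binom{n-r}{k}-\binom{n-r-sk}{k-1}+s+t-1 .
\]

\begin{theorem}\label{multi}
Let $k\ge3$, $r\ge1$ and $s_1\ge\dots\ge s_{r+1}\ge1$. Write $s=s_{r+1}$ and $t=s_r$, and let $n$ be large enough in terms of $k,s_1,\dots,s_{r+1}$. Suppose that $\cF\subseteq\binom{[n]}{k}$ satisfies $\ell_{r+1}(\cF)\ge s$ and that $K(n,k)[\cF]$ is $K_{s_1,\dots,s_{r+1}}$-free. Then $|\cF|\le f_r(n)$, with equality exactly when $\cF$ is one of the families $\cF^r_{s,t}$.
\end{theorem}

We end the introduction by explaining the assumption $k\ge 3$, which is not stated in the arXiv version of \cite{GMNPV} but is necessary.

\begin{remark}
For $k=1$ the Kneser graph is complete and \eqref{bound} is the trivial bound $s+t-1$. For $k=2$ the right-hand side of \eqref{bound} is $3s+t-1$, and the theorem fails for all $2\le s\le t$, however large $n$ is.

To see this, let $\cF$ consist of the $2s+2t-1$ pairs in $[s+t+1]$ that meet $\{1,2\}$. A largest intersecting subfamily has $s+t$ members, so $\ell(\cF)=s+t-1\ge s$. A copy of $K_{s,t}$ would correspond to two vertex-disjoint stars with $s$ and $t$ edges, and these need $s+t+2$ elements. So $\cF$ satisfies both hypotheses. If $t>s$, it violates \eqref{bound}. If $t=s$, it attains \eqref{bound}, but it has two elements of degree greater than $2$, whereas $\cF_{s,s}$ has only one.
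\end{remark}

\section{Proofs}

We say that a set \textit{avoids} another set if the two are disjoint. The word \textit{member} always refers to $\cF$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $|\cF|$ is at least the right-hand side of \eqref{bound}. The absence of $K_{s,t}$ says that
\begin{equation}\label{free}
\text{the union of any $s$ members is avoided by at most $t-1$ members.}
\end{equation}
The members containing a given element form an intersecting family, so $\ell(\cF)\ge s$ implies that
\begin{equation}\label{point}
\text{every element of $[n]$ is avoided by at least $s$ members.}
\end{equation}
Put $m=sk$ and $N=\binom{n-3}{k-3}\ge1$. Call a pair $P\in\binom{[n]}{2}$ \textit{heavy} if at least $mN+t$ members contain it.

\begin{claim}\label{meet}
(a) A heavy pair is avoided by at most $s-1$ members.

(b) Any two heavy pairs intersect.
\end{claim}

\begin{proof}[Proof of Claim]
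Let $P$ be heavy, and let $W$ be a set of at most $m$ elements that avoids $P$. At most $mN$ members contain $P$ and meet $W$, so at least $t$ members avoid $W$. By \eqref{free}, $W$ cannot be the union of $s$ members, which proves (a). By (a) and $t\ge s$, $W$ cannot be a heavy pair, which proves (b).
\end{proof}

\begin{claim}\label{many}
There are at least $m$ heavy pairs.
\end{claim}

\begin{proof}[Proof of Claim]
Let $U$ be the union of any $s$ members. For each $u\in U$, use \eqref{point} to choose $s$ members avoiding $u$, and let $U_u$ be their union. By \eqref{free}, all but at most $(m+1)t$ members meet $U$ and every $U_u$. Each of them thus contains one of the at most $m^2$ pairs $\{u,v\}$ with $u\in U$ and $v\in U_u$. If fewer than $m$ pairs are heavy, it follows that
\[
|\cF|\le (m-1)\binom{n-2}{k-2}+m^2(mN+t)+(m+1)t .
\]
On the other hand, inclusion-exclusion for the sets containing $x$ and meeting $Y$ in the construction gives
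\[
|\cF|\ge|\cF_{s,t}|>m\binom{n-2}{k-2}-\binom m2N .
\]
Since $(m+1)t+\binom m2\le m^2t$, these inequalities yield $\binom{n-2}{k-2}<m^2(m+2t)N$. This is impossible, because $\binom{n-2}{k-2}/N=\frac{n-2}{k-2}\ge\frac nk\ge m^2(m+2t)$.
\end{proof}

Pairwise intersecting pairs form a star or a triangle. If the heavy pairs form a triangle, then $m\le3$, so $s=1$. By Claim \ref{meet}(a), every member then meets all three pairs and hence contains two vertices of the triangle. This makes $\cF$ intersecting, contrary to $\ell(\cF)\ge1$.

So there are an element $x$ and a set $Y\not\ni x$ of size $sk$ such that $\{x,y\}$ is heavy for every $y\in Y$. Consider any $s$ members avoiding $x$. By Claim \ref{meet}(a), each $y\in Y$ lies in one of them. As $|Y|=sk$, we conclude that
\[
\text{any $s$ members avoiding $x$ form a partition of $Y$.}
\]
By \eqref{point}, there are $s$ such members $H_1,\dots,H_s$. There is no further one, for if $H,H_2,\dots,H_s$ also partition $Y$, then $H=H_1$. Thus all other members contain $x$, and by \eqref{free} at most $t-1$ of them avoid $Y$. Therefore $\cF$ is contained in some $\cF_{s,t}$, and by our assumption on $|\cF|$ the two families are equal.
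\end{proof}

\bigskip

For the multi-partite case we remove an element of large degree and use induction, as Alishahi and Taherkhani do in \cite{AT}.

\begin{proof}[Proof of Theorem \ref{multi}]
The case $r=1$ is Theorem \ref{main}. Let $r\ge2$, put $q=s_1+\dots+s_{r+1}$, and assume that
\[
|\cF|\ge f_r(n)=\binom{n-1}{k-1}+f_{r-1}(n-1).
\]
A maximal collection of pairwise disjoint members has fewer than $q$ sets, and its union meets every member. So some element $z$ lies in at least $\frac1{qk}\binom{n-1}{k-1}$ members. For large $n$ this is at least $qk\binom{n-2}{k-2}+s_1$. Hence, for any set $W\not\ni z$ of size at most $qk$, there are $s_1$ members that contain $z$ and avoid $W$.

Let $\cF'$ consist of the members avoiding $z$. It spans no $K_{s_2,\dots,s_{r+1}}$, since we could take $W$ to be the union of the sets of such a copy and extend the copy to $K_{s_1,\dots,s_{r+1}}$. Also $\ell_r(\cF')\ge\ell_{r+1}(\cF)\ge s$, because among any $r+1$ pairwise disjoint members at least $r$ belong to $\cF'$. By induction $|\cF'|\le f_{r-1}(n-1)$, and clearly $|\cF\setminus\cF'|\le\binom{n-1}{k-1}$. Both inequalities must be equalities. So $\cF$ contains every $k$-set through $z$, and $\cF'$ is some $\cF^{r-1}_{s,t}$ on $[n]\setminus\{z\}$. That is, $\cF$ is some $\cF^r_{s,t}$.
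\end{proof}

\begin{remark}
For completeness, we check that the constructions satisfy the hypotheses when $t\ge2$, so that both bounds are attained.

In a complete multi-partite subgraph of $K(n,k)$, the sets containing a given element all lie in one class. So one class of a $K_{s,t}$ in $\cF_{s,t}$ would avoid $x$ and equal $\{H_1,\dots,H_s\}$. But these sets have only $t-1$ common neighbors in $\cF_{s,t}$. Likewise, two classes of a $K_{s_1,\dots,s_{r+1}}$ in $\cF^r_{s,t}$ would avoid $R$ and give a $K_{s,t}$ in $\cF_{s,t}$.

Next, $\cF_{s,t}$ spans $s$ vertex-disjoint edges. If $s\ge2$, match $H_i$ with a set consisting of $x$ and $k-1$ elements of $H_{i+1}$, with indices taken modulo $s$. If $s=1$, match $H_1$ with one of the $t-1$ sets avoiding $Y$. Hence $\ell(\cF_{s,t})\ge s$. For large $n$, sets meeting $R$ extend these edges to $s$ vertex-disjoint copies of $K_{r+1}$, so $\ell_{r+1}(\cF^r_{s,t})\ge s$.
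\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} M. Alishahi, A. Taherkhani, Extremal $G$-free induced subgraphs of Kneser graphs, \textit{J. Combin. Theory Ser. A} 159 (2018), 269--282.

\bibitem{BBN} J. Balogh, B. Bollob\'as, B. Narayanan, Transference for the Erd\H os--Ko--Rado theorem, \textit{Forum Math. Sigma} 3 (2015), e23.

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford} (2) 12 (1961), 313--320.

\bibitem{FK} P. Frankl, A. Kupavskii, Almost intersecting families, arXiv:2004.08714.

\bibitem{GMNPV} D. Gerbner, A. Methuku, D. T. Nagy, B. Patk\'os, M. Vizer, Stability results for vertex Tur\'an problems in Kneser graphs, \textit{Electron. J. Combin.} 26(2) (2019), P2.13; arXiv:1804.03988.

\bibitem{HM} A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford} (2) 18 (1967), 369--384.

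\bibitem{KN} G. O. H. Katona, D. T. Nagy, Union-intersecting set systems, arXiv:1403.0088.

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, \textit{Colloq. Math.} 3 (1954), 50--57.

\bibitem{K} A. Kupavskii, Delta-system method: a survey, arXiv:2508.20132.

\bibitem{T} A. Taherkhani, Size and structure of large $(s,t)$-union intersecting families, arXiv:1903.02614.

\end{thebibliography}

\end{document}
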